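# Exponential quantum acceleration of the approach to the thermal state of classical spin systems, with applications to the Hopfield neural network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much faster than Glauber dynamics a dissipative quantum evolution can bring $N$ spins to their classical thermal state. Fiorelli *et al.* encoded this state in a pure dark state and found a transient gain at the mean-field level. We prove that the gain can be exponential in $N$. Our dynamics is purely dissipative, uses no ancillas and flips a bounded number of spins per jump. It thermalizes the low-temperature fully-connected Ising model in a time $O(\ln N)$, from configurations that trap every local classical chain for a time $e^{cN}$. In the Hopfield network it escapes the spurious memories and retrieves the closest pattern in a time independent of $N$. With $O(\ln N)$ flips per jump, every spin system with bounded local fields can be relaxed in constant time from every classical configuration. For arbitrary quantum initial states we obtain the square root of the Glauber relaxation time, and show that this exponent is optimal.

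*Introduction —* Whether quantum effects can shorten the equilibration of a spin system is a basic question for sampling, optimization and associative memory. The established gain is quadratic. Quantum walks, quantum simulated annealing [2] and recent filtering methods [3] replace the inverse gap of a Markov chain by its square root, given a warm start or an annealing path. Lifting a quantum Markov semigroup gains at most the same square root [4]. Moreover, extensive free-energy barriers make the worst-case mixing of local quantum dynamics exponentially slow [5].

Fiorelli *et al.* [1] considered an autonomous evolution whose dark state encodes the thermal state. They observed that the jump operators can be multiplied by unitaries without changing this state. In mean-field equations for the fully-connected Ising model and the Hopfield neural network (HNN), suitable rotations shortened the transient but never improved the asymptotic rate. Related works prepare dark states by measurement and feedback [6,7], or remove the slowest mode by rotating the initial state [8].

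In this work we show that an enlarged version of this freedom removes free-energy barriers for classical initial conditions. The idea is that a classical configuration differs from the dark state by an extensive number of excitations, even when it is a typical thermal sample. The decay of these excitations can drive the system over a barrier, and the drive stops once they are gone. We first implement this idea in the two models of Ref. [1]. We then treat arbitrary spin systems and determine the limits of the acceleration. All proofs are in the Supplemental Material.

*Dark-state dynamics and classical benchmarks —* Consider Ising spins $z_i=\pm1$ with energy $E(z)$ and Gibbs distribution $\pi(z)\propto e^{-\beta E(z)}$. The local field $h_i$ is half the energy needed to flip spin $i$ down. The thermal state is encoded in $|\Psi\rangle=\sum_z\sqrt{\pi(z)}\,|z\rangle$. We study evolutions

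$$\dot\rho=-i[A,\rho]+\sum_k\Big(K_k\rho K_k^\dagger-\tfrac12\{K_k^\dagger K_k,\rho\}\Big),\qquad K_k|\Psi\rangle=A|\Psi\rangle=0,\tag{1}$$

and call them *purely dissipative* if $A=0$. We write $D=\sum_kK_k^\dagger K_k$, and $p_t(z)=\langle z|\rho_t|z\rangle$ for the spin distribution.

The classical reference point of Ref. [1] has jump operators

$$L_i=|\!\rightarrow\rangle_i\big(\alpha_i^-\langle\uparrow|_i-\alpha_i^+\langle\downarrow|_i\big),\qquad \alpha_i^\pm=\frac{e^{\pm\beta h_i/2}}{\sqrt{2\cosh\beta h_i}},\tag{2}$$

where $|\!\rightarrow\rangle=(|\!\uparrow\rangle+|\!\downarrow\rangle)/\sqrt2$. Under these jumps $p_t$ follows Glauber dynamics, with each spin resampled at rate $1/2$. The operator $H=\sum_iL_i^\dagger L_i$ is the Rokhsar–Kivelson Hamiltonian of $|\Psi\rangle$ [9]. We denote its gap by $\gamma\le1$, so the Glauber gap is $\gamma/2$. The transformations $L_i\to u_iL_i$ of Ref. [1] preserve $D=H$.

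A fair comparison must limit both the size and the rate of the moves. We say that Eq. (1) has *range* $R$ if $\|D\|,\|A\|\le N$ and neither $A$ nor any $K_k$ connects configurations that differ in more than $R$ spins. As in Eq. (2), amplitudes may depend on all spins.

A classical chain has range $R$ if it moves at total rate at most $N$ and flips at most $R$ spins per move. Suppose that such a chain, reversible or not, has stationary distribution $\pi$. If it starts from $\pi$ conditioned on a set $\mathcal B$, then

$$\Pr(\text{leave }\mathcal B\text{ by time }t)\le Nt\,\pi(\partial\mathcal B)/\pi(\mathcal B).\tag{3}$$

Here $\partial\mathcal B$ is the part of $\mathcal B$ within $R$ flips of its complement.

*Singlet feedback in fully-connected models —* Let $E=-\sum_{i<j}J_{ij}z_iz_j$. Call $i,j$ *twins* if $J_{ij}\ge0$ and $J_{ik}=J_{jk}$ for all other $k$. Fix disjoint pairs $a=(i,j)$ of twins. Each pair has three triplet states and one singlet,

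$$|+\rangle=|\!\uparrow\uparrow\rangle,\quad|-\rangle=|\!\downarrow\downarrow\rangle,\quad|0\rangle=\frac{|\!\uparrow\downarrow\rangle+|\!\downarrow\uparrow\rangle}{\sqrt2},\quad|\mathrm s\rangle=\frac{|\!\uparrow\downarrow\rangle-|\!\downarrow\uparrow\rangle}{\sqrt2}.$$

Let $S_a$ project on the singlet, and put $T_a=1-S_a$. The state $|\Psi\rangle$ is symmetric under the exchange of twins, so it contains no singlets. In a classical configuration, each antiparallel pair is a singlet with probability $1/2$.

Unpaired spins keep their jump operators $L_i$. For each pair we replace $L_i,L_j$ by

$$K_a^+=\frac{L_i+L_j}{\sqrt2}\,T_a,\qquad K_a^-=\sigma_i^z\,\frac{L_i-L_j}{\sqrt2}\,T_a,\qquad K_{a,\alpha}=V_\alpha\,\sigma_i^z\sqrt{g_a}\,S_a.\tag{4}$$

Here

$$g_a=1+\tfrac12\big[\tanh\beta(h_a+J_{ij})-\tanh\beta(h_a-J_{ij})\big]\in[1,2],$$

and $h_a$ is the field due to the spins outside the pair. The use of $\sigma^z$ to turn singlets into triplets is familiar from feedback control [7].

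The $V_\alpha$ are the Kraus operators of a feedback made of $\ell$ successive *overwrites*. An overwrite selects a pair and resets it to a triplet state, or does nothing. Its probabilities depend only on the pair magnetizations and the unpaired spins.

The operators (4) annihilate $|\Psi\rangle$, have range $2\ell+2$ and satisfy $D=H$. They therefore share the dark state and the no-jump evolution of the family of Ref. [1], while allowing more general operations after a jump. Their key property is that the pair states $x_a\in\{+,0,-,\mathrm s\}$ and the unpaired spins follow, exactly and at every $N$, a Markov process with two rules:

1. Spins outside singlets undergo the reference Glauber dynamics, with the state $0$ read as $\uparrow\downarrow$.
2. Each singlet decays to $0$ at rate $g_a$, and each decay triggers the $\ell$ overwrites.

Singlets are never created. Once they are gone the spins follow Glauber dynamics, so $p_t\to\pi$ for every initial state.

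*Thermalization of the fully-connected Ising model —* Take $J_{ij}=1/N$ with $N$ even, and pair all spins. Let $M=\sum_iz_i$. Each overwrite picks a random pair whose two spins have the sign of $M$ and resets it to $|0\rangle$. If $M=0$ it does nothing.

**Result 1.** *Let $\beta>1$, $\delta>0$ and $\ell=\lceil8/\delta\rceil$. There are constants $C,c>0$, depending only on $\beta$ and $\delta$, such that every initial configuration with at least $\delta N$ antiparallel pairs gives*

$$\|p_t-\pi\|_{\rm TV}\le Ce^{-ct/\ln N}+Ce^{-cN}\qquad\text{for all }t\ge0.\tag{5}$$

The full spin distribution, including the weights of the two phases, thus equilibrates in a time $O(\ln N)$.

Let $m_*>0$ solve $m_*=\tanh\beta m_*$. A thermal sample of the positive phase has about $N(1-m_*^2)/4$ antiparallel pairs, so Result 1 applies to it once $\delta$ is small enough. By Eq. (3), every classical chain of range $o(N)$ with stationary distribution $\pi$ keeps most of these samples in the positive phase for a time $e^{cN}$. The separation is therefore exponential at every temperature below the critical one.

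The proof uses only that the initial state has an extensive number of singlets. It also covers products of identical mixed spin states, such as those with the small initial magnetizations of Ref. [1]. It does not cover nearly polarized configurations, which are treated by Result 3.

*Retrieval in the Hopfield neural network —* Fix $p\ge2$ patterns with independent uniform entries $\xi_i^\mu=\pm1$. The couplings and overlaps are

$$J_{ij}=\frac1N\sum_\mu\xi_i^\mu\xi_j^\mu,\qquad m_\mu=\frac1N\sum_i\xi_i^\mu z_i.$$

Sites with the same *type* $(\xi_i^1,\dots,\xi_i^p)$ are twins, so all but at most $2^p$ spins can be paired. Each overwrite finds the signed pattern $\pm\xi^\nu$ with the largest overlap, breaking ties by a fixed rule, and copies it onto a uniformly random pair. Let $e_\mu$ be the unit vectors in overlap space.

**Result 2.** *Let $\beta>1$ and $\delta>0$. There is an $\ell$ such that, for every $\epsilon>0$, there are $t_*,c>0$ with the following property, for almost all patterns and all large $N$. Start from any cue with at least $\delta N$ antiparallel pairs. At any time $t\in[t_*,e^{cN}]$, with probability at least $1-e^{-cN}$, the overlap vector is within $\epsilon$ of a retrieval state $\pm m_*e_\mu$.*

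*If the cue satisfies $m_\nu\ge|m_\mu|+\eta$ for all $\mu\ne\nu$, with $\eta>0$ fixed, the retrieved state is $m_*e_\nu$. Neither $\ell$ nor $t_*$ depends on $\eta$.*

The corrupted memories of Ref. [1] have overlap $Z_0\le1/2$ with one pattern. With independent errors they satisfy the hypothesis for $\delta=1/8$. Glauber retrieval then takes a time growing as $\ln(1/Z_0)$, whereas $t_*$ is independent of $Z_0$.

The gain becomes exponential when there are spurious memories. For $p\ge3$ and $\beta^{-1}$ below about $0.46$, the symmetric mixtures of three patterns are stable [10]. By Eq. (3), they trap every classical chain of range $o(N)$ with stationary distribution $\pi$ for a time $e^{cN}$. The quantum network escapes from the same configurations within the time $t_*$.

*Arbitrary spin systems —* Twins are not essential. Because $|\Psi\rangle$ is pure, any $r$ spins can be disentangled from the others by rotations that flip only those $r$ spins. They can then serve as a control register that is idle in the stationary state. Below, distances are trace distances between $\rho_t$ and $|\Psi\rangle\langle\Psi|$, and $b=\beta\max_{i,z}|h_i|$.

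**Result 3.** *Take any energy function on $N\ge4$ spins, and any $r<N$ with $2^r\ge2N$. There is a dynamics (1) of range $r+1$ on these spins, with unique stationary state $|\Psi\rangle$, such that:*

*(i) From every classical configuration, the distance at all times $t\ge2$ is at most $\sqrt{2Nq^r}+(2/e)^N$, where $q=1/(1+e^{-2b})$.*

*(ii) From every quantum state, the distance at all times $t\ge16$ is at most $3e^{-\sqrt\gamma\,t/8}$.*

*There is also a purely dissipative dynamics that satisfies (i), and satisfies (ii) with $\gamma$ in place of $\sqrt\gamma$.*

For bounded $b$, a register with $r=O(\ln N)$ makes the error in (i) smaller than any given power of $1/N$. Part (ii) improves the asymptotic rate itself and needs no warm start, annealing path or bound on $b$. It applies to the Sherrington–Kirkpatrick model and to the spin-glass phase of the HNN.

The construction combines the register with a dissipative clock [11], sequential state preparation [12] and gap amplification [13]. Its amplitudes involve conditional marginals of $\pi$. In the two models above these are polynomial-size sums over the magnetizations of the types. For general spin glasses they are hard to compute, so Result 3 is not an efficient algorithm.

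Both rates in Result 3 have the optimal dependence on $\gamma$, by a variant of the bottleneck and no-jump arguments of Refs. [5,14]. Let $d(t)$ be the distance maximized over all initial quantum states.

**Result 4.** *Every dynamics (1) of range $R\geq1$ satisfies $d(t)\ge\frac12(1-\Gamma\sqrt\gamma\,t)$, where $\Gamma=e^{O(R(b+\ln N))}$. If it is purely dissipative, then $d(t)\ge\frac12e^{-\Gamma\gamma t}$. If in addition $D=H$, the generator has the eigenvalue $-\gamma/2$.*

The last statement explains why no choice of unitaries in Ref. [1] improves the worst-case asymptotic rate. The slow mode is also present for the jumps (4), but the initial states of Result 1 barely excite it in the spin distribution.

For the Ising model, $\gamma=e^{-N\Delta+o(N)}$, where $\Delta$ is the free-energy barrier per spin in thermal units [15]. Among dynamics of range $O(\ln N)$, the best relaxation times are therefore as follows, with exponentials given up to factors $e^{o(N)}$.

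| Dynamics | Worst classical configuration | Worst quantum state |
|---|---|---|
| Classical chain | $e^{N\Delta}$ | not applicable |
| Purely dissipative | $O(1)$ | $e^{N\Delta}$ |
| With a Hamiltonian | $O(1)$ | $e^{N\Delta/2}$ |

*Conclusions —* Dark-state dynamics can approach a classical thermal state exponentially faster than any local classical chain with that stationary state. This is consistent with the conductance bound of Ref. [16], which assumes that an initial spin distribution $\pi$ remains invariant. Here the pure state $|\Psi\rangle$ is stationary, while the incoherent Gibbs mixture contains singlets and moves transiently.

Classical chains with added hidden variables can also mix rapidly if those variables are suitably initialized [17], and our pair process is a chain of that kind. The quantum effect is that the $N$ spins supply both the hidden variables and their initialization. The advantage thus concerns relaxation dynamics rather than computational complexity. It remains open whether feedback built only from local fields can give a similar gain in glassy systems.

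## Supplemental Material

### I. Derivation of the pair process

Write $\mathcal D_Kf=K^\dagger fK-\frac12\{K^\dagger K,f\}$. Equation (2) gives

$$P_i\equiv L_i^\dagger L_i=\tfrac12\big[1-\mathrm{sech}(\beta h_i)\,\sigma_i^x-\tanh(\beta h_i)\,\sigma_i^z\big].$$

Let $f=f_0+f_1\sigma_i^z$, where $f_0,f_1$ act on the other spins and commute with $h_i$. We have $\langle\rightarrow|\sigma^z|\rightarrow\rangle=0$ and $\{P_i,\sigma_i^z\}=\sigma_i^z-\tanh\beta h_i$. Hence

$$\mathcal D_{L_i}f=\tfrac12f_1(\tanh\beta h_i-\sigma_i^z)=\tfrac12(\mathbb E_i-1)f,\tag{S1}$$

where $\mathbb E_i$ averages $z_i$ over its conditional Gibbs law. This is the reference Glauber generator. Similarly, for a function $f(z)$,

$$\langle f\Psi|H|f\Psi\rangle=\sum_i\mathbb E_\pi\big[\mathrm{Var}(f\mid z_k,\,k\ne i)\big].\tag{S2}$$

The choice $f=z_1$ shows that $\gamma\le1$.

Now fix a pair $a=(i,j)$. The operators $L_i,L_j$ depend on any other pair only through its magnetization, so they commute with its four projectors. Exchanging $i$ and $j$ exchanges $L_i$ and $L_j$. This has three consequences:

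- $L^+=(L_i+L_j)/\sqrt2$ preserves the singlet and triplet sectors.
- $L^-=(L_i-L_j)/\sqrt2$ interchanges them.
- $H_a=P_i+P_j=\sum_\pm L^{\pm\dagger}L^\pm$ commutes with $S_a$.

Evaluating $P_i+P_j$ in the singlet gives $H_aS_a=g_aS_a$.

An overwrite that resets pair $a'$ to $y$ with probability $p(a',y)$ has Kraus operators $|y\rangle\langle x|_{a'}\sqrt{p(a',y)}$, where $x$ runs over the four pair states. The idle outcome has the square root of the remaining probability as its Kraus operator. Each of these flips at most two spins, and the $V_\alpha$ are products of $\ell$ of them.

Since $\sum_\alpha V_\alpha^\dagger V_\alpha=1$, the jumps (4) contribute $H_aT_a+g_aS_a=H_a$ to $D$. Thus $D=H$, and every jump annihilates $|\Psi\rangle$.

Let $f$ be any function of the pair states and the unpaired spins. Define $\tilde f$ by replacing the value $x_a=\mathrm s$ with $x_a=0$. Then $fT_a=\tilde fT_a$, and $\tilde f$ is diagonal in $z_i,z_j$, so it commutes with $\sigma_i^z$. Both $K_a^\pm$ map into the triplet sector. Therefore

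$$\sum_\pm\mathcal D_{K_a^\pm}f=T_a\sum_\pm\big(\mathcal D_{L^\pm}\tilde f\big)T_a=T_a\big(\mathcal D_{L_i}\tilde f+\mathcal D_{L_j}\tilde f\big)T_a=\tfrac12\big[(\mathbb E_i+\mathbb E_j-2)\tilde f\,\big]T_a.$$

The last bracket is diagonal and symmetric in $z_i,z_j$, so it is again a function of the pair states and the unpaired spins. This is rule 1 for pairs, and Eq. (S1) gives it for unpaired spins.

Finally, $F=\sum_\alpha V_\alpha^\dagger fV_\alpha$ is the classical expectation of $f$ after the overwrites. Since $\sigma_i^z|\mathrm s\rangle=|0\rangle$,

$$\sum_\alpha\mathcal D_{K_{a,\alpha}}f=g_aS_a\big(F|_{x_a=0}-f\big).$$

This is rule 2. The Heisenberg equations thus close on the functions $f$, with the stated Markov generator.

A state without singlets remains without singlets. Its spin distribution is symmetric within pairs, so it is determined by the law of the pair process. It therefore evolves exactly by Glauber dynamics.

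### II. Fully-connected Ising model

We prove Result 1. The constants $C,c$ may change from line to line. By the Chernoff bound, there are initially at least $\delta N/3$ singlets, except with probability $e^{-cN}$.

**Reaching zero magnetization.** Each singlet decays at rate at least $1$, and the overwrites do not touch it. Since $(1-e^{-1})/3>1/5$, at least $\delta N/5$ singlets decay by time $1$, except with probability $e^{-cN}$. Glauber updates occur at total rate at most $N/2$. With the same kind of exception, at most $N$ of them occur by time $1$.

The magnetization is even. An update changes it by at most $2$, and an overwrite moves it by $2$ towards zero. It therefore cannot change sign without vanishing, and a sequence of overwrites that reaches zero stops there. If $M$ has not vanished by time $1$, the two bounds above give

$$|M|\le N+2N-2\ell\,\delta N/5<0,$$

which is impossible. So $M$ vanishes by time $1$, except with probability $Ce^{-cN}$.

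**Symmetrization.** The numbers $(n_+,n_0,n_-,n_{\rm s})$ of pairs in each state form a Markov chain. Its rates are invariant under $n_+\leftrightarrow n_-$. When $M=0$ we have $n_+=n_-$. By the strong Markov property, the law of $M$ at any time $t_1\ge1$ is within $Ce^{-cN}$ of a symmetric law.

The probability that a singlet survives until $t_1$ is at most $Ne^{-t_1}$. By the gentle-measurement inequality, $\rho_{t_1}$ is within trace distance $\sqrt N e^{-t_1/2}$ of a state without singlets. Up to these two errors, $p_t$ then follows Glauber dynamics from a distribution with a symmetric law of $M$.

**Relaxation.** We use Theorem 3 of Levin, Luczak and Peres [18]. It concerns single-site Glauber dynamics modified by a global flip whenever $M$ becomes negative. For $\beta>1$, this chain mixes in at most $C(\beta)N\ln N$ steps. Its magnetization has the same transition probabilities as $|M|$ in the unmodified chain.

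Our updates arrive at rate $N/2$. By submultiplicativity, the law of $|M|$ is within $Ce^{-ct_2/\ln N}$ of equilibrium after a further time $t_2$. Glauber dynamics preserves the symmetry of the law of $M$, so the same bound holds for $M$.

We may therefore couple the system, with this error, to an equilibrium copy of equal magnetization. As in Ref. [18], match the sites of the two copies so that matched sites carry equal spins, and match each site of agreement with itself. Update matched sites together.

The magnetizations stay equal, and each flip at a site of disagreement removes two disagreements. Flip rates are bounded below by a constant depending on $\beta$. After a further time $t_3$, the copies thus differ with probability at most $Ne^{-ct_3}$.

Taking $t_1=t_2=t_3=t/3$ proves Eq. (5) when $t$ exceeds a constant multiple of $\ln N$. Enlarging $C$ covers the earlier times. ∎

### III. Hopfield neural network

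We prove Result 2. Almost surely, the frequency of each type $\xi\in\{\pm1\}^p$ tends to $2^{-p}$. We denote the uniform average over types by an overline, and put

$$\Phi(m)=\overline{\xi\tanh(\beta\,\xi\cdot m)},\qquad s=n_{\rm s}/N.$$

Initially $s=s_0\in[\delta/3,1/2]$, except with probability $e^{-cN}$.

All variables used below jump by $O(1/N)$ at total rate $O(N)$. Each is the integral of its drift plus a martingale. On a fixed time interval, the martingale stays below any fixed tolerance except with probability $e^{-cN}$ [19]. By Gronwall's inequality, we may integrate the following equations and inequalities for the drifts, with arbitrarily small errors. We omit terms that vanish as $N\to\infty$.

**Singlet density.** Here $g_a=1+O(1/N)$, so each pair is overwritten at rate $\omega=2\ell s$. Hence $\dot s=-s-2\ell s^2$. The solution is

$$s=\frac{s_0e^{-t}}{G},\qquad \omega=\frac{\dot G}{G},\qquad G(t)=1+2\ell s_0(1-e^{-t}).\tag{S3}$$

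In particular $s\le e^{-t}/2$ and $s\le1/[2\ell(e^t-1)]$.

**Approach to a pattern.** Glauber updates contribute at most $1$ in absolute value to the drift of any overlap. Let $v=\max_\mu|m_\mu|$. An overwrite increases $v$ by at least as much as it increases the currently leading overlap. Thus

$$\dot v\ge-1+\omega(1-v).$$

Equivalently, the derivative of $G(1-v)$ is at most $G$. Since $G$ increases, at any time $t_0$,

$$1-v(t_0)\le1/G(t_0)+t_0.$$

Near-orthogonality of the patterns gives $|m_\nu|+|m_\mu|\le1+o(1)$ for $\mu\ne\nu$. Taking the leading pattern to be $+\xi^\nu$, we obtain in Euclidean norm

$$\|m(t_0)-e_\nu\|\le\sqrt p\,\big[1/G(t_0)+t_0\big].\tag{S4}$$

**Stability analysis.** Since $\beta\,\mathrm{sech}^2(\beta m_*)<1$, we can choose $0<m_0<m_*$ with $\lambda=\beta\,\mathrm{sech}^2(\beta m_0)<1$. Put $\Delta_0=(m_*-m_0)/\sqrt p$.

While $\xi^\nu$ leads, the drift of the overlaps is

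$$\dot m=\tfrac12[\Phi(m)-m]+\omega(e_\nu-m)+\zeta,\qquad\|\zeta\|\le\sqrt p\,s.\tag{S5}$$

The term $\zeta$ accounts for the spins in singlets, which are not updated. We compare $m$ with $ue_\nu$, where

$$\dot u=\tfrac12(\tanh\beta u-u)+\omega(1-u),\qquad u(t_0)=1.$$

This solution stays in $[m_*,1]$. It satisfies $\dot u\le-\frac12(1-\lambda)(u-m_*)+\omega$, so it tends to $m_*$.

Suppose that $\Delta=\|m-ue_\nu\|\le\Delta_0$. On the segment from $m$ to $ue_\nu$, we have $|\xi\cdot m'|\ge m_0$ for every type $\xi$. The Jacobian $\overline{\xi\xi^{T}\beta\,\mathrm{sech}^2(\beta\xi\cdot m')}$ of $\Phi$ therefore has norm at most $\lambda$ there. Also $m_\nu-|m_\mu|\ge m_0$, so $\xi^\nu$ keeps the lead. Equation (S5) then yields

$$\dot\Delta\le-\tfrac12(1-\lambda)\Delta+\sqrt p\,s.\tag{S6}$$

First choose $t_0\le1/10$ with $\sqrt p\,t_0<\Delta_0/4$. By Eq. (S3), we can then choose $\ell$ so large that, for all $s_0\ge\delta/3$,

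$$2\ell s_0t_0\ge1,\qquad\frac{\sqrt p}{G(t_0)}+\sqrt p\int_{t_0}^\infty s\,dt<\frac{\Delta_0}4.$$

Equations (S4) and (S6) keep $\Delta$ below $\Delta_0/2$ and force it to zero. Thus $(m,s)\to(m_*e_\nu,0)$, uniformly in the cue. This determines $t_*$.

**Persistence.** Repeating the comparison with $u\equiv m_*$ gives Eq. (S6) for $\|m-m_*e_\nu\|$, with $(\sqrt p+2\ell)s$ as the last term. We also have $\dot s\le-s$.

Consider the set $\|m-m_*e_\nu\|\le\epsilon/2$, $s\le\epsilon'$, where $\epsilon<\Delta_0$ and $\epsilon'$ is sufficiently small. Trajectories starting in this set stay within $3\epsilon/4$ of $m_*e_\nu$. After a fixed time they lie in the set with both bounds halved.

The random process therefore stays within $\epsilon$ and returns to the set, except with probability $e^{-c'N}$. A union bound over $O(e^{c'N/2})$ such periods proves persistence.

**Identity of the retrieved pattern.** While $\xi^\nu$ leads, each margin $y=m_\nu\pm m_\mu$ satisfies $\dot y\ge-2+\omega(1-y)$. For $t\le t_0$, Eq. (S3) and our choice of parameters give

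$$\omega\ge\frac{2\ell s_0e^{-t_0}}{1+2\ell s_0t_0}\ge\frac{e^{-t_0}}{2t_0}>4.$$

So $\dot y>0$ whenever $y\le1/2$. Each margin stays above $\min(\eta,1/2)$, up to the arbitrarily small tolerance, and the leader does not change. Only that tolerance, and hence $c$ and the minimal $N$, depends on $\eta$. ∎

### IV. Classical bottlenecks

In stationarity, the expected number of exits from $\mathcal B$ during $[0,t]$ is at most $Nt\,\pi(\partial\mathcal B)$. Conditioning on a start in $\mathcal B$ gives Eq. (3).

By Cramér's theorem and Varadhan's lemma, the overlaps satisfy a large-deviation principle under $\pi$. Up to a constant, the rate function is

$$I(m)=\Lambda^*(m)-\beta\|m\|^2/2,$$

where $\Lambda^*$ is the Legendre transform of $\Lambda(h)=\overline{\ln\cosh(\xi\cdot h)}$. The Ising model is the case $p=1$.

At a fixed point $\bar m=\Phi(\bar m)$, the Hessian of $I$ is $\beta[\Phi'(\bar m)^{-1}-1]$. Every linearly stable fixed point is therefore a strict local minimum of $I$.

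Let $\mathcal B$ be a small ball around such a point or, for the Ising model, the set $\{M>0\}$. For $R=o(N)$ we obtain $\pi(\partial\mathcal B)/\pi(\mathcal B)\le e^{-cN}$. For $\{M>0\}$ the ratio is $e^{-N\Delta+o(N)}$, with barrier $\Delta=I(0)-I(m_*)$.

Conditioned on $\mathcal B$, the magnetization of type $\xi$ concentrates at $\tanh(\beta\xi\cdot\bar m)$, and spins of the same type are exchangeable. The number of antiparallel pairs thus concentrates at $\frac N4\,\overline{\mathrm{sech}^2(\beta\xi\cdot\bar m)}$. For small enough $\delta$, most of the trapped configurations satisfy the hypotheses of Results 1 and 2.

### V. Dynamics for arbitrary spin systems

We prove Result 3.

**Disentangling the register.** Write $z=(c,y)$, where $c$ lists $r$ register spins and $y$ lists the other $n=N-r$ spins. Let $p_i=\pi(c_i=\,\uparrow\mid c_1,\dots,c_{i-1},y)$. Define a unitary $W$ by applying successively, for $i=1,\dots,r$, the controlled maps

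$$|\!\uparrow\rangle_i\mapsto\sqrt{p_i}\,|\!\uparrow\rangle+\sqrt{1-p_i}\,|\!\downarrow\rangle,\qquad|\!\downarrow\rangle_i\mapsto\sqrt{1-p_i}\,|\!\uparrow\rangle-\sqrt{p_i}\,|\!\downarrow\rangle.$$

The unitary $W$ flips only register spins, and

$$W^\dagger|\Psi\rangle=|\mathrm{idle}\rangle|\Psi'\rangle,\qquad|\mathrm{idle}\rangle=|\!\uparrow\cdots\uparrow\rangle,\qquad|\Psi'\rangle=\sum_y\sqrt{\pi(y)}\,|y\rangle.$$

Each $p_i$ is an average of single-spin conditional probabilities, so $p_i\in[1-q,q]$. Every matrix element of $W$ therefore has squared modulus at most $q^r$.

We work in the frame rotated by $W$. An operator that flips at most one spin of $y$ in this frame has range $r+1$ in the original frame.

Let $P'_k$ be the analogue of $P_k$ for the marginal $\pi(y)$, and let $H'=\sum_kP'_k$. Its kernel is spanned by $|\Psi'\rangle$. Conditioning also on $c$ can only lower the expected conditional variance of a function of $y$. By Eq. (S2), the gap of $H'$ is at least $\gamma$.

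**The generator.** Since $2^r\ge2N$, we can label $2n$ further register basis states $\mathrm a_1,\dots,\mathrm a_n$ (alarm) and $\mathrm w_1,\dots,\mathrm w_n$ (write). Set $\mathrm w_{n+1}=\mathrm{idle}$, and let $\mathrm o$ run over all remaining labels. Let

$$|\chi_k\rangle=\sum_{y_k}\sqrt{\pi(y_k\mid y_1,\dots,y_{k-1})}\,|y_k\rangle,$$

which is controlled by the preceding spins. With $\kappa=\sqrt\gamma$, the Hamiltonian is

$$A=\sum_k\big(|\mathrm a_k\rangle\langle\mathrm{idle}|+|\mathrm{idle}\rangle\langle\mathrm a_k|\big)\otimes P'_k,$$

and the jump operators are

$$\sqrt\kappa\,|\mathrm w_1\rangle\langle\mathrm a_k|,\qquad\sqrt N\,|\mathrm w_1\rangle\langle\mathrm o|,\qquad\sqrt N\,|\mathrm w_{k+1}\rangle\langle\mathrm w_k|\otimes|\chi_k\rangle\langle\sigma|_k\quad(\sigma=\,\uparrow,\downarrow).$$

All of these annihilate $|\mathrm{idle}\rangle|\Psi'\rangle$. We have $\|D\|\le N$ and $\|A\|\le\sqrt N$, and the range is $r+1$.

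Start from $\mathrm w_1$. By induction, $k$ write jumps leave the first $k$ spins in the pure state $\sum\sqrt{\pi(y_1,\dots,y_k)}\,|y_1\dots y_k\rangle$. A complete pass therefore produces $|\Psi\rangle$ exactly, whatever the initial state of $y$.

From any label $\mathrm o$ or $\mathrm w_k$, the register becomes idle after at most $N$ jumps, each of rate $N$. This takes longer than $\tau$ with probability at most

$$\Pr\big[\mathrm{Poisson}(N\tau)\le N\big]\le2^Ne^{-N\tau/2}.\tag{S7}$$

**Classical initial states.** The labels $\mathrm o$ and $\mathrm w_1$ lead to a complete pass at rate $N$. There are $2n$ other labels. A classical configuration has weight at most $2Nq^r$ on them, and removing this weight changes the state by trace distance at most $\sqrt{2Nq^r}$. Equation (S7) with $\tau=2$ proves (i).

**Arbitrary initial states.** Let $\mathcal S$ be the block spanned by the idle and alarm labels, and let every other label form its own block. The operators $A$ and $D$ are block diagonal, and each jump maps one block into one block. Coherences between blocks thus do not affect the fidelity with $|\Psi\rangle$. We may assume that the initial state lies in a single block.

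The map $Y=\sum_k|\mathrm a_k\rangle\otimes P'_k$ satisfies $Y^\dagger Y=H'$. Its singular-value decomposition splits $\mathcal S$ into three parts:

- the dark state;
- alarm states outside the range of $Y$, whose amplitudes decay as $e^{-\kappa\tau/2}$;
- two-dimensional subspaces, one for each singular value $\Omega\ge\kappa$.

On each of the latter, the no-jump generator is

$$-\frac\kappa4+X,\qquad X=\begin{pmatrix}\kappa/4&-i\Omega\\-i\Omega&-\kappa/4\end{pmatrix},\qquad X^2=-\Big(\Omega^2-\frac{\kappa^2}{16}\Big).$$

Since $\|X\|\le5\Omega/4$, we have $\|e^{\tau X}\|\le1+5/\sqrt{15}<\sqrt6$. After a time $\tau$ in $\mathcal S$, the branch without a jump therefore has weight at most $6e^{-\kappa\tau/2}$ orthogonal to $|\Psi\rangle$. Every jump out of $\mathcal S$ starts a complete pass.

Allow a time $t/4$ to enter $\mathcal S$, a time $t/2$ for an alarm, and a time $t/4$ for the final pass. The fidelity with a dark state never decreases. By Eq. (S7), for $t\ge16$ and $N\ge4$,

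$$1-\langle\Psi|\rho_t|\Psi\rangle\le6e^{-\kappa t/4}+2^{N+1}e^{-Nt/8}\le8e^{-\kappa t/4}.$$

The trace distance is at most the square root of this quantity. This proves (ii), and with it the uniqueness of the stationary state.

For the purely dissipative version, remove $A$, treat the alarm labels as labels $\mathrm o$, and add the jumps $|\mathrm w_1\rangle\langle\mathrm{idle}|\otimes P'_k$. In the idle block, the no-jump weight orthogonal to $|\Psi\rangle$ now decays at least as fast as $e^{-\gamma\tau}$. The rest of the argument is unchanged. ∎

### VI. Limits on the worst-case acceleration

We prove Result 4. Choose a real function $f$ such that $|\phi\rangle=f|\Psi\rangle$ is a normalized eigenvector of $H$ with eigenvalue $\gamma$.

The initial states $(|\Psi\rangle\pm|\phi\rangle)/\sqrt2$ have density matrices that differ by $|\phi\rangle\langle\Psi|+\mathrm{h.c.}$ Because $|\Psi\rangle$ is dark, Eq. (1) evolves this difference into $|\phi_t\rangle\langle\Psi|+\mathrm{h.c.}$, where

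$$|\phi_t\rangle=e^{-t(D/2+iA)}|\phi\rangle$$

is orthogonal to $|\Psi\rangle$. The two evolved states are thus at trace distance $\|\phi_t\|$, and

$$d(t)\ge\tfrac12\|\phi_t\|.\tag{S8}$$

If $A=0$ and $D=H$, then $|\phi\rangle\langle\Psi|$ is an eigenoperator with eigenvalue $-\gamma/2$.

In general, let $Q$ be $D$ or $A^2$. It is Hermitian, annihilates $|\Psi\rangle$ and connects configurations at most $2R$ flips apart. Hence

$$\langle\phi|Q|\phi\rangle=-\tfrac12\sum_{y,z}\mathrm{Re}\,Q_{yz}\,\sqrt{\pi(y)\pi(z)}\,[f(y)-f(z)]^2.$$

Join $y$ to $z$ by flipping the differing spins in order. We use three estimates:

- By Cauchy–Schwarz, $[f(y)-f(z)]^2$ is at most $2R$ times the sum of the squared increments along the path.
- A given edge $(x,x')$ is used by at most $(N+1)^{4R}$ pairs $(y,z)$.
- For each such pair, $\sqrt{\pi(y)\pi(z)}\le e^{4bR}\pi(x)$.

In Eq. (S2), the same edge carries the weight $\pi(x)\pi(x')/[\pi(x)+\pi(x')]$, which is at least $\pi(x)/(1+e^{2b})$. Therefore

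$$\langle\phi|Q|\phi\rangle\le\|Q\|\,R\,(N+1)^{4R}e^{4bR}(1+e^{2b})\,\gamma.\tag{S9}$$

If $A=0$, Jensen's inequality gives $\|\phi_t\|\ge e^{-t\langle\phi|D|\phi\rangle/2}$. For general $A$, the no-jump evolution is a contraction, so

$$\|\phi_t-\phi\|\le t\,\|(D/2+iA)\phi\|\le t\Big(\tfrac12\sqrt{N\langle\phi|D|\phi\rangle}+\sqrt{\langle\phi|A^2|\phi\rangle}\Big).$$

Combining these bounds with Eqs. (S8) and (S9) completes the proof. ∎
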